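% Claude. Autonomous unpublished manuscript
\magnification=\magstep1
\baselineskip=15pt
\parskip=3pt plus1pt minus.5pt
\font\hd=cmbx10 scaled\magstep1
\def\C{{\bf C}}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\im{\mathop{\rm Im}}
\def\pair#1#2{\langle #1,#2\rangle}

\centerline{\hd A Short Proof of Gross's Theorem}
\smallskip
\centerline{\hd on Special Lagrangian Fibrations.}
\medskip
\bigskip
\bigskip
{\hd \S 0. Introduction.}

Crepant resolutions of toric Gorenstein singularities are among the few
spaces on which the special Lagrangian fibrations predicted by Strominger,
Yau and Zaslow [16] can be written down. Such a resolution $Y$ carries an
action of an $n$-torus $T$, and a subtorus $T_0$ of dimension $n-1$
preserves the holomorphic volume form. Goldstein [6] and Gross [8]
independently built fibrations on $Y$ from the moment map $\mu_0$ of $T_0$
and an invariant monomial $w$. The main theorem of [8], Theorem 2.2 there,
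also determines the global topology. For any $T$-invariant K\"ahler metric
whose moment map $\mu$ is proper, the fibration agrees with the topological
model of [7]. Theorem 2.4 of [8] is a variant with compact fibres.

We give an elementary proof of both theorems, under the same hypotheses.
The difficulty lies in showing that
$$(w,\mu_0):Y/T_0\rightarrow\C\times\R^{n-1}$$
is a homeomorphism. The proof in [8] starts from the non-compact convexity
theorem of Hilgert, Neeb and Plank [12], which supplies the connectedness
of the fibres of $\mu$ and the polyhedral structure of its image. It then
studies plane sections of this image, and applies function theory on the
reduced spaces $\mu_0^{-1}(c)/T_0$. This last step needs each reduced space
to be isomorphic to $\C$. That is stated in [8] without proof, and it does
depend on the metric, as Example 2.5 below shows. Later accounts such as
[4] and [5] also rest on symplectic reduction. Karshon and Tolman [14]
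describe orbit spaces of this kind for compact manifolds, using the
convexity theorem and the local normal form theorem.

The proof given here uses no convexity theorem, normal form or theory of
K\"ahler quotients. We check injectivity in a single coordinate chart.
Invariance of domain then makes the map open, and global injectivity
follows because all charts contain the same dense torus. Surjectivity comes
from minimizing a convex function on a hyperplane. Apart from basic
manifold theory and the definition of a toric variety, the only result
quoted is invariance of domain: a continuous injection from an open subset
of $\R^d$ to $\R^d$ is an open map ([11], Theorem 2B.3).

The ingredients are known, and our contribution is the way they are
combined. Monotonicity of the moment map and minimization of a convex
potential go back to Kempf and Ness [15] and Atiyah [1]; for toric
potentials see Guillemin [9]. The homeomorphism for the flat metric on
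$\C^n$ is a case of Lemma 6.2 of Karshon and Tolman [13], and the fact that
such orbit spaces are manifolds appears also in Ayzenberg [3]. The tangent
space computation in Proposition 2.2 is Goldstein's [6], extending an
example of Harvey and Lawson [10]; see also Auroux [2]. We prove all that
we need of these.

The homeomorphism is established in \S 1, and the two theorems of [8] are
deduced from it in \S 2.

\bigskip
{\hd \S 1. The Orbit Space.}

Let $N\cong\Z^n$ be a lattice with dual $M$. Let $\Sigma\not=\{0\}$ be a
finite non-singular fan in $N_\R$, and suppose that some $m_0\in M$
satisfies $\pair{m_0}{v}=1$ for the primitive generator $v$ of every ray
of $\Sigma$. Let $Y$ be the toric manifold of $\Sigma$. This includes all
the crepant resolutions of [8], \S 2. We write $T_\C=N\otimes\C^*\subseteq
Y$ for the dense torus, $T$ for its compact subtorus, and $T_0\subseteq T$
for the kernel of the character $m_0$. For $\xi\in N\otimes\C$, let
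$e^\xi\in T_\C$ be the point at which each character $m$ has the value
$e^{\pair{m}{\xi}}$.

The generators $e_1,\ldots,e_k$ of a non-zero cone of $\Sigma$ extend to a
basis $e_1,\ldots,e_n$ of $N$. Adding multiples of $e_1$ to the new
vectors, we arrange that $\pair{m_0}{e_j}=1$ for all $j$. The dual basis
gives coordinates $z_1,\ldots,z_n$ on an open set
$\C^k\times(\C^*)^{n-k}\subseteq Y$, which we call a {\it chart}. The
charts cover $Y$, and each of them contains $T_\C$. In every chart the
character $m_0$ is
$$w=z_1\cdots z_n,$$
so $w$ is a holomorphic function on $Y$ with zero set $Y\setminus T_\C$.
This zero set is the union of the connected divisors $D_v$, one for each
ray generator $v$. In a chart, $D_{e_j}=\{z_j=0\}$ for $j\le k$.

Fix a $T$-invariant K\"ahler form $\omega$ on $Y$, with moment map
$\mu:Y\rightarrow M_\R$. Thus $\mu$ is $T$-invariant and
$$d\pair{\mu}{\xi}=\omega(\,\cdot\,,X_\xi)\qquad\hbox{for $\xi\in N_\R$,}$$
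where $X_\xi$ is the vector field generating the flow $e^{it\xi}$. (Other
conventions multiply $\mu$ by a non-zero constant, which does not affect
the theorems below.) The moment map $\mu_0$ of $T_0$ is $\mu$ followed by
the projection
$$r:M_\R\rightarrow M_\R/\R m_0\cong\R^{n-1}.$$
Since $X_v$ vanishes on $D_v$, the function $\pair{\mu}{v}$ has a constant
value $\kappa_v$ there. Put $h_v=\pair{\mu}{v}-\kappa_v$.

\proclaim Lemma 1.1. The moment map has the following properties.
\item{(1)} For $y\in Y$ and $\xi\in N_\R$, the function
$t\mapsto\pair{\mu(e^{t\xi}y)}{\xi}$ is strictly increasing, unless
$e^{t\xi}y=y$ for all $t\in\R$.
\item{(2)} There is a function $\varphi:N_\R\rightarrow\R$ with positive
definite Hessian such that $\mu(e^x)=d\varphi(x)$.
\item{(3)} In a chart, for $j\le k$, we have $h_{e_j}\ge 0$, with equality
exactly where $z_j=0$.

Proof. The flow $e^{t\xi}$ is generated by $-JX_\xi$, where $J$ is the
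complex structure. Hence
$${d\over dt}\pair{\mu(e^{t\xi}y)}{\eta}=\omega(X_\eta,JX_\xi),
\leqno{(1.1)}$$
which is the Riemannian inner product of $X_\eta$ and $X_\xi$ at
$e^{t\xi}y$. Taking $\eta=\xi$ gives (1). As $T$ acts freely on $T_\C$,
(1.1) also shows that the derivative of $x\mapsto\mu(e^x)$ is symmetric and
positive definite, which gives (2). If $z_j(y)\not=0$, then $e^{te_j}y$
tends to a point of $D_{e_j}$ as $t\rightarrow-\infty$, so $h_{e_j}(y)>0$
by (1). This gives (3). $\bullet$

\proclaim Theorem 1.2. The map $\Phi=(w,\mu_0):Y/T_0\rightarrow
\C\times\R^{n-1}$ is a homeomorphism onto an open subset. If $\mu$ is
proper, then $\Phi$ is surjective.

Proof. {\it Step 1: $\Phi$ is injective in each chart.} Let $y,y'$ be
points of one chart with the same $w$ and $\mu_0$. Then
$\mu(y')=\mu(y)+sm_0$ for some $s\in\R$, so $h_v(y')=h_v(y)+s$ for all $v$.

We claim that $y'=\lambda y$ for some $\lambda\in(\C^*)^n$ with
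$\prod\lambda_j=1$. This is clear if $w(y)\not=0$. If $w(y)=0$, then
$\min_{j\le k}h_{e_j}=0$ at both points by Lemma 1.1(3), so $s=0$. By the
same statement, the same coordinates vanish at $y$ and at $y'$. Thus
$y'=\lambda y$, and we can adjust $\lambda_j$ at a vanishing coordinate to
make the product $1$.

Write $\lambda=ue^\xi$, with $u\in T_0$, $\xi\in N_\R$ and
$\pair{m_0}{\xi}=0$. Then
$$\pair{\mu(e^\xi y)-\mu(y)}{\xi}=s\pair{m_0}{\xi}=0.$$
By Lemma 1.1(1), $e^\xi y=y$, and so $y'=uy$.

{\it Step 2: $Y/T_0$ is a topological manifold of dimension $n+1$.} It is
Hausdorff because $T_0$ is compact. Each chart is an invariant open subset
of $\C^n$, so it suffices to treat $\C^n/T_0$. For this we use the flat
metric, with $2\mu=(|z_1|^2,\ldots,|z_n|^2)$. A level set of $\mu_0$ is
given by $|z_j|^2=c_j+t$, $t\ge 0$, with constants $c_j$ normalized by
$\min c_j=0$. On it, $|w|^2=\prod(c_j+t)$ runs from $0$ to $\infty$ and
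$\arg w$ is arbitrary, so the flat $\Phi$ is surjective. It is proper,
since $\mu_0$ bounds the $c_j$ and $t^n\le|w|^2$, and it is injective by
Step 1. Hence it is a homeomorphism $\C^n/T_0\cong\C\times\R^{n-1}$.

{\it Step 3: $\Phi$ is open and injective.} We return to $Y$ and $\omega$.
By Steps 1 and 2 and invariance of domain, $\Phi$ is open. Suppose two
distinct points have the same image, and choose disjoint open
neighbourhoods of them. The images of these meet in a non-empty open set,
which contains a point $(a,c)$ with $a\not=0$. This point has two
preimages, both in $T_\C/T_0$, contrary to Step 1.

{\it Step 4: $\Phi$ is surjective if $\mu$ is proper.} In this case
$\mu(Y)$ is closed. Consider the open convex set
$$Q=\{p\in M_\R\mid \pair{p}{v}>\kappa_v
\hbox{ for every ray generator $v$}\}.$$
Every $h_v$ is positive on $T_\C$ and zero on $D_v$, so
$\mu^{-1}(Q)=T_\C$. Thus $\mu(T_\C)=\mu(Y)\cap Q$ is non-empty and closed
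in $Q$. It is also open, by Lemma 1.1(2). Therefore
$$\mu(T_\C)=Q\qquad\hbox{and}\qquad\mu(Y)\supseteq\overline Q.$$

Fix $c\in\R^{n-1}$. The line $r^{-1}(c)$ has direction $m_0$, and
$\pair{m_0}{v}=1$ for each of the finitely many $v$. So this line meets
$Q$ in an open half-line. Its endpoint lies in $\overline Q\setminus Q$,
and is therefore $\mu(y)$ for some $y\not\in T_\C$. Then $\Phi(y)=(0,c)$.

Now let $a\not=0$, and choose $p$ on the open half-line. Since
$p\in\mu(T_\C)=d\varphi(N_\R)$, the strictly convex function
$\varphi(x)-\pair{p}{x}$ has a critical point, and hence tends to $+\infty$
as $|x|\rightarrow\infty$. Its restriction to the hyperplane
$\pair{m_0}{x}=\log|a|$ therefore attains a minimum at some $x$. There its
differential $\mu(e^x)-p$ is a multiple of $m_0$, so $\Phi(e^x)=(|a|,c)$.
A suitable $T$-translate of $e^x$ maps to $(a,c)$. $\bullet$

\bigskip
{\hd \S 2. The Fibrations.}

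Choose any basis $e_1,\ldots,e_n$ of $N$ with $\pair{m_0}{e_j}=1$ for all
$j$. In the corresponding coordinates on $T_\C$, put
$$\Omega=dz_1\wedge\cdots\wedge dz_n
=w\,{dz_1\over z_1}\wedge\cdots\wedge{dz_n\over z_n}.$$
The last expression shows that a change of basis alters $\Omega$ at most by
a sign. Looking in each chart, we see that $\Omega$ extends to a nowhere
vanishing holomorphic $n$-form on $Y$.

As in [8], singular fibres are allowed in the following sense.

\proclaim Definition 2.1. A closed subset is special Lagrangian with
respect to $\omega,\Omega$ if it has an open dense subset which is a
submanifold of real dimension $n$ on which $\omega$ and $\im\Omega$ vanish.
A map is a special Lagrangian fibration if its fibres are special
Lagrangian. Its discriminant locus is its set of critical values.

Let $S\subseteq w^{-1}(0)$ be the set of points lying on at least two of
the divisors $D_v$. In a chart, these are the points where at least two
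coordinates vanish. It follows that outside $S$ the group $T_0$ acts freely
and $dw\not=0$. One computation now serves for both fibrations.

\proclaim Proposition 2.2. Let $\rho$ be a nowhere vanishing holomorphic
function on an open set $A\subseteq\C$ containing $0$, and let
$\gamma:A\rightarrow\R$ satisfy $d\gamma=\im(i^{n+1}\rho(a)\,da)$. Then
$F=(\gamma\circ w,\mu_0):w^{-1}(A)\rightarrow\R^n$ is a special Lagrangian
fibration with respect to $\omega,\rho(w)\Omega$. Its set of critical
points is $S$.

Proof. Where $z_j=z_l=0$ in a chart, with $j\not=l$, the field
$X_{e_j-e_l}$ vanishes, so $d\mu_0$ is not surjective. Thus the points of
$S$ are critical.

Using the basis which defines $\Omega$, put $X_j=X_{e_j-e_1}$ for
$2\le j\le n$. These fields generate $T_0$, and are linearly independent
outside $S$. There the vectors $JX_j$ lie in $\ker dw$, and by (1.1)
$d\mu_0$ maps their span onto $\R^{n-1}$. Since $dw\not=0$ and
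$d\gamma\not=0$, the map $F$ is a submersion outside $S$.

At a point outside $S$, the tangent space to the fibre has a basis
$V,X_2,\ldots,X_n$. Each $\omega(\,\cdot\,,X_j)$ is a component of $d\mu_0$
and so vanishes on this space. Hence $\omega$ vanishes on it. On $T_\C$ we
have $\Omega=dw\wedge(dz_2/z_2)\wedge\cdots\wedge(dz_n/z_n)$, with
$dw(X_j)=0$ and $(dz_l/z_l)(X_j)=i\delta_{jl}$ for $j,l\ge 2$. So
$$\Omega(\,\cdot\,,X_2,\ldots,X_n)=i^{n-1}dw$$
on $T_\C$, and by continuity on $Y$. Consequently
$$\im(\rho(w)\Omega)(V,X_2,\ldots,X_n)=-d(\gamma\circ w)(V)=0.$$

Finally, the level curves of $\gamma$ have no isolated points, and
$(w,\mu_0)$ is an open map by Theorem 1.2. So the points with $w\not=0$ are
dense in every fibre of $F$, and these lie outside $S$. $\bullet$
\medskip

We recall the topological construction of [7], \S 3, in the form given in
[8], (2.1). It starts from any two homeomorphisms $\alpha_1,\alpha_2$ for
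which the diagram
$$\matrix{Y/T_0&\buildrel\alpha_1\over\longrightarrow&\C\times\R^{n-1}\cr
\Big\downarrow&&\Big\downarrow\cr
Y/T&\buildrel\alpha_2\over\longrightarrow&\R_{\ge 0}\times\R^{n-1}\cr}
\leqno{(2.1)}$$
commutes. The left arrow is the quotient map and the right arrow is
$(a,c)\mapsto(|a|,c)$. The resulting fibration of $Y$ is the quotient map
to $Y/T_0$, followed by $\alpha_1$ and then by $(a,c)\mapsto(\im a,c)$.

\proclaim Theorem 2.3 ([8], Theorem 2.2). For any $T$-invariant K\"ahler
form $\omega$, the function $g=\im(i^{n+1}z_1\cdots z_n)$ extends from
$T_\C$ to $Y$, and $f=(g,\mu_0):Y\rightarrow\R^n$ is a special Lagrangian
fibration with respect to $\omega,\Omega$. If $\mu$ is proper, then $f$ is
the fibration obtained from a diagram (2.1).

Proof. The extension is $\im(i^{n+1}w)$, and Proposition 2.2 applies with
$A=\C$ and $\rho=1$. If $\mu$ is proper, then $\alpha_1=(i^{n+1}w,\mu_0)$
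is a homeomorphism by Theorem 1.2. It turns the action of $T$ into rotation
of the factor $\C$ through the surjective character
$m_0:T\rightarrow S^1$. It therefore induces a homeomorphism
$\alpha_2=(|w|,\mu_0)$ of the orbit spaces. This gives a diagram (2.1)
whose fibration is $f$. $\bullet$

\proclaim Theorem 2.4 ([8], Theorem 2.4). Suppose $\mu$ is proper, and put
$$Y'=Y\setminus\{w=-1\},\qquad\Omega'={\Omega\over i^n(1+w)}.$$
Then $f'=(\log|1+w|,\mu_0):Y'\rightarrow\R^n$ is a proper special
Lagrangian fibration with respect to $\omega,\Omega'$. Both $f$ and $f'$
have discriminant locus $\Delta=\{0\}\times\mu_0(S)$, and every fibre of
$f'$ over $\R^n\setminus\Delta$ is an $n$-torus.

Proof. Proposition 2.2 applies with $A=\C\setminus\{-1\}$,
$\rho(a)=i^{-n}(1+a)^{-1}$ and $\gamma(a)=\log|1+a|$. Both $f$ and $f'$
have critical set $S$, and both equal $(0,\mu_0)$ there, so both have
discriminant locus $\Delta$.

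By Theorem 1.2, $Y'/T_0\cong A\times\R^{n-1}$. The map $f'$ is proper
because $T_0$ is compact and $\gamma:A\rightarrow\R$ is proper. The fibre
over $(b,c)\not\in\Delta$ misses $S$, so it is a principal $T_0$-bundle
over the circle $|1+a|=e^b$. As $T_0$ is connected, this bundle is trivial,
and the fibre is $T_0\times S^1$. $\bullet$
\medskip

{\it Example 2.5.} Properness of $\mu$ was used only to know that $\mu(Y)$
is closed, but it cannot simply be dropped. On $\C^2$, put $s_j=|z_j|^2$,
$K=1+s_1+s_2+s_1^3s_2$ and $\omega=i\partial\bar\partial\log K$. This form
is K\"ahler, being the pull-back of a Fubini--Study form under the
embedding $(1:z_1:z_2:z_1^3z_2)$. We have
$$\mu_0=\Bigl(s_1{\partial\over\partial s_1}
-s_2{\partial\over\partial s_2}\Bigr)\log K
={s_1-s_2+2s_1^3s_2\over K}.$$
On $w=0$ this is less than $1$, while on each curve $w=a\not=0$ it takes
every value in $(-1,2)$. For $1\le c<2$, Theorem 1.2 therefore identifies
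$\mu_0^{-1}(c)/T_0$ with $\C^*$ rather than $\C$. The fibre $f^{-1}(0,c)$
is then disconnected, whereas a fibration obtained from a diagram (2.1) has
connected fibres.

\bigskip
{\hd Bibliography}

\item{[1]} Atiyah, M., ``Convexity and Commuting Hamiltonians,''
{\it Bull. London Math. Soc.} {\bf 14}, (1982) 1--15.
\item{[2]} Auroux, D., ``Mirror Symmetry and T-duality in the Complement of
an Anticanonical Divisor,'' {\it J. G\"okova Geom. Topol.} {\bf 1}, (2007)
51--91.
\item{[3]} Ayzenberg, A., ``Torus Actions of Complexity One and Their Local
Properties,'' arXiv:1802.08828.
\item{[4]} Chan, K., Cho, C.-H., Lau, S.-C., and Tseng, H.-H., ``Gross
Fibrations, SYZ Mirror Symmetry, and Open Gromov--Witten Invariants for
Toric Calabi--Yau Orbifolds,'' arXiv:1306.0437.
\item{[5]} Chan, K., Lau, S.-C., and Leung, N.C., ``SYZ Mirror Symmetry for
Toric Calabi--Yau Manifolds,'' {\it J. Differential Geom.} {\bf 90}, (2012)
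177--250.
\item{[6]} Goldstein, E., ``Calibrated Fibrations on Complete Manifolds via
Torus Action,'' math/0002097. See also ``Calibrated Fibrations on
Noncompact Manifolds via Group Actions,'' {\it Duke Math. J.} {\bf 110},
(2001) 309--343.
\item{[7]} Gross, M., ``Topological Mirror Symmetry,'' {\it Invent. Math.}
{\bf 144}, (2001) 75--137.
\item{[8]} Gross, M., ``Examples of Special Lagrangian Fibrations,''
math/0012002.
\item{[9]} Guillemin, V., ``Kaehler Structures on Toric Varieties,''
{\it J. Differential Geom.} {\bf 40}, (1994) 285--309.
\item{[10]} Harvey, R., and Lawson, H.B. Jr., ``Calibrated Geometries,''
{\it Acta Math.} {\bf 148}, (1982) 47--157.
\item{[11]} Hatcher, A., {\it Algebraic Topology,} Cambridge University
Press, 2002.
\item{[12]} Hilgert, J., Neeb, K.-H., and Plank, W., ``Symplectic Convexity
Theorems and Coadjoint Orbits,'' {\it Compositio Math.} {\bf 94}, (1994)
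129--180.
\item{[13]} Karshon, Y., and Tolman, S., ``Centered Complexity One
Hamiltonian Torus Actions,'' math/9911189.
\item{[14]} Karshon, Y., and Tolman, S., ``Topology of Complexity One
Quotients,'' arXiv:1810.01026.
\item{[15]} Kempf, G., and Ness, L., ``The Length of Vectors in
Representation Spaces,'' in {\it Algebraic Geometry (Copenhagen, 1978)},
{\it Lecture Notes in Math.} {\bf 732}, Springer-Verlag, 1979, 233--243.
\item{[16]} Strominger, A., Yau, S.-T., and Zaslow, E., ``Mirror Symmetry
is T-Duality,'' {\it Nucl. Phys.} {\bf B479}, (1996) 243--259.
\end
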